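\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\fotwo}{\ensuremath{\mathbf{FO}^2}}
\newcommand{\pone}{\ensuremath{\mathsf{\#P}_1}}
\newcommand{\wfomc}{\mathsf{WFOMC}}
\newcommand{\negw}{\overline{w}}
\newcommand{\lo}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\blank}{\square}
\newcommand{\enq}[1]{\mathord{!}#1}
\newcommand{\deq}[1]{\mathord{?}#1}
\newcommand{\src}{\mathbf{src}}
\newcommand{\dst}{\mathbf{dst}}

\title{Weighted First-Order Model Counting with Two Linear Orders:\\ Hardness without Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

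\begin{document}
\maketitle

\begin{abstract}
In Weighted First-Order Model Counting (WFOMC), one sums the weights of all models of a sentence over a finite domain.
For two-variable sentences, this takes time polynomial in the domain size, even if one predicate is required to be a linear order.
T\'oth et al.\ (2026) show that a second linear order makes the problem \pone-hard.
Their proof passes through a tiling problem, a grid axiom, and the elimination of counting quantifiers and cardinality constraints.
We give a short, self-contained proof that needs none of these.
It rests on two observations: a run of a queue automaton is one collection of transitions listed in two orders, and a single weight $-1$ can check that consecutive transitions fit together.
The resulting statement is slightly stronger, since the hard sentence is universal and its weights are fixed, with all but one equal to $1$.
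For completeness, we also give a compact proof of the tractability results that accompany the hardness theorem.
\end{abstract}

\section{Introduction}

This paper concerns the complexity of Weighted First-Order Model Counting (WFOMC), the task of summing the weights of the models of a first-order sentence over a finite domain.
Inference in Markov logic networks and probabilistic logic programs reduces to this task \citep{broeck14}.
In such applications the sentence is small and the domain is large, so one fixes the sentence and measures the running time in the domain size.
A fragment of logic for which polynomial time suffices is called \emph{domain-liftable}.

The two-variable fragment \fotwo{} is domain-liftable \citep{broeck11,broeck14}.
With three variables, WFOMC becomes hard for \pone, the unary-input analogue of $\mathsf{\#P}$ \citep{beame15}.
Between these fragments lie extensions of \fotwo{} by \emph{axioms}, which prescribe the shape of a distinguished binary relation.
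\citet{toth23} showed that one linear order axiom preserves domain-liftability.
Two linear order axioms make the problem \pone-hard.
This is the main hardness result of \citet[Theorem~3]{toth26}, and it first appeared in \citet{kuang25}.

To our knowledge, the argument in those two papers is the only earlier proof.
It converts a universal Turing machine into a tiling system and expresses the tilings by means of a grid axiom.
It then forces the two orders to be the row and column traversals of a square grid.
The construction uses counting quantifiers to define the successor relations, and cardinality constraints to fix the borders and the input.
Both are finally removed by the reduction of \citet{kuzelka21}, which interpolates over many choices of weights.

In this work, we replace the grid by a queue.
The first order lists the operations of a queue automaton as they happen, and the second puts each read directly after the write that it consumes.
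One implication relates the two orders.
Every other requirement says that consecutive operations fit together.
Those requirements are linear equations over $\F_2$, so a sum of signs can enforce them without any successor relation.

\subsection{Our Contributions}

\begin{itemize}
\item First, \textbf{we give a direct proof that WFOMC for \fotwo{} with two linear orders is \pone-hard} (Theorem~\ref{thm:main}).
The hard sentence has four conjuncts, displayed in \eqref{eq:label}--\eqref{eq:pad}.
The proof assumes only textbook simulations between Turing machines.

\item Second, \textbf{the same proof gives hardness for one fixed choice of weights}.
One binary predicate has weight $-1$ when true, and every other weight is $1$.
The reduction varies only the domain size.
\end{itemize}

Section~\ref{sec:positive}, which is independent of the hardness proof, derives the three tractability theorems of \citet{toth26} together.
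The algorithm there is theirs; we only shorten its analysis.

\subsection{Related Work}

Several of our ingredients are known.
The hard function of Lemma~\ref{lem:machine} comes from the padding argument of \citet{beame15}.
The universality of queue machines goes back to \citet{post43}; see \citet{li92} for their complexity.
Our rewriting rules are those of the textbook reduction to the Post correspondence problem \citep{hopcroft06}.
Comparing two words by interleaving them in a second order is an idea from undecidability proofs for two-variable logics \citep{bojanczyk11,manuel10}.

Those logics have built-in successor relations.
With two linear orders alone, finite satisfiability of \fotwo{} is decidable \citep{schwentick12,zeume16}.
Accordingly, our sentence has models that describe no computation, and we arrange for their weights to cancel.
Cancellation by a weight $-1$ also underlies the Skolemization of \citet{broeck14}, and Fourier sums have been used in WFOMC to extract the cardinalities of relations \citep{kuzelka21}.
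We apply such a sum at every element, to the parities of prefixes of the orders.
Parity conditions of this kind are expressible by modulo counting quantifiers, studied over words by \citet{lodaya17} and in WFOMC by \citet{sun26}.
Packing several counts into the digits of one integer is a standard device in counting reductions.

Recently, \citet{kuzelka26} proved \pone-hardness for \fotwo{} with equality and a unary function symbol, also by encoding a machine directly.
There, the function symbol supplies the successor.

\section{Background}

We write $[n]=\{1,\dots,n\}$, and $\F_2$ denotes the two-element field.
Boldface symbols are vectors, and $\oplus$ is the exclusive or.

\subsection{Weighted Model Counting with Axioms}

Our sentences use unary and binary predicates, and no constants, function symbols or equality.
The fragment \fotwo{} allows only the variables $x$ and $y$.
The \emph{linear order axiom} $\lo(\le)$ admits only those models in which $\le$ is a reflexive linear order of the domain.
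We abbreviate $\neg(y\le x)$ as $x<y$.

\begin{definition}[Weighted First-Order Model Counting]
Let $w$ and $\negw$ assign rational weights to the predicates of a sentence $\Psi$, which may include axioms.
The weight of a structure is the product of a factor $w(P)$ for each true ground atom of each predicate $P$, and a factor $\negw(P)$ for each false one.
The number $\wfomc(\Psi,n,w,\negw)$ is the total weight of the models of $\Psi$ with domain $[n]$.
\end{definition}

\subsection{Counting Problems with Unary Input}

A function $g$ belongs to \pone{} if some polynomial-time nondeterministic Turing machine has exactly $g(n)$ accepting paths on each input $1^n$ \citep{valiant79}.
A problem is \emph{\pone-hard} if an oracle for it lets us compute every such function in polynomial time.
A WFOMC oracle has a fixed sentence and receives the domain size in unary.
\citet{toth26} also let each query choose the weights; we use that freedom only in Corollary~\ref{cor:acyclic}.

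We start from a hard function with small values.

\begin{lemma}\label{lem:machine}
There is a \pone-hard function $f\in\pone$ with $f(n)\le 2^n$ for all $n$.
\end{lemma}

\begin{proof}
Let $M_0,M_1,\dots$ be a standard enumeration of the nondeterministic machines with at most two choices per step.
Every function in \pone{} counts the accepting paths of some polynomial-time $M_i$, since a $k$-way choice can be replaced by a binary tree with $k$ leaves.
Let $\langle i,j,t\rangle$ be the iterated Cantor pairing, a polynomial bijection $\mathbb N^3\to\mathbb N$ with $\langle i,j,t\rangle\ge\max(i,j,t)$.

For $n=\langle i,j,t\rangle$, let $f(n)$ be the number of paths of $M_i$ on $1^j$ that accept within $t$ steps.
Then $f(n)\le2^t\le2^n$.
A universal machine that branches exactly when $M_i$ does shows that $f\in\pone$.
If $M_i$ runs in polynomial time $p$, then it has $f(\langle i,j,p(j)\rangle)$ accepting paths on $1^j$, and this argument of $f$ is polynomial in $j$.
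\end{proof}

Fix a polynomial-time machine $M$ with $f(n)$ accepting paths on $1^n$.
The usual tape simulations are deterministic between choices, so they preserve the number of accepting paths.
We may therefore assume that $M$ has a single one-sided tape, starts on its first cell, moves the head in every step, and never tries to leave the tape.
Its tape alphabet $\Sigma$ contains $1$ and the blank $\blank$.
Its initial state is $q_0$, and its only accepting state $q_{\mathrm{acc}}$ has no instructions.

\section{Hardness of Two Linear Orders}\label{sec:hard}

We first turn $M$ into a queue automaton.
We then describe the runs of that automaton by two linear orders, and finally write the description as a weighted sentence.

\subsection{The Queue Automaton}

\begin{definition}[Queue Automaton]
A \emph{queue automaton} over an alphabet $\Gamma$ is a finite directed multigraph with a root.
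Each edge, or \emph{transition}, is a \emph{write} $\enq a$ or a \emph{read} $\deq a$ of a letter $a\in\Gamma$.
The write appends $a$ to a queue.
The read requires $a$ to be at the front of the queue and removes it.
A \emph{run} is a nonempty walk from the root that can be executed on an initially empty queue.
It is \emph{accepting} if it leaves the queue empty.
\end{definition}

We represent a configuration of $M$ by a word $uqav\#$, where $q$ is the state, $uav\in\Sigma^*$ is the tape content, and the head scans $a$.
Consider the rules
\[
\begin{array}{ll}
qa\to bq' & \text{if $M$, scanning $a$ in state $q$, may print $b$, enter $q'$ and move right;}\\
cqa\to q'cb & \text{if it may do the same and move left, for each $c\in\Sigma$;}\\
c\to c & \text{for each $c\in\Sigma$;}\\
\#\to\blank\#. &
\end{array}
\]
Let $\Gamma$ consist of $\Sigma$, the states of $M$, and $\#$.
Our automaton $A$ has the root $\mathsf{start}$ and the following transitions:
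\begin{gather*}
\mathsf{start}\xrightarrow{\ \enq{q_0}\ }\mathsf{load},\qquad
\mathsf{load}\xrightarrow{\ \enq 1\ }\mathsf{load},\qquad
\mathsf{load}\xrightarrow{\ \enq\blank\ \enq\#\ }\mathsf{main},\\
\mathsf{main}\xrightarrow{\ \deq\alpha\ \enq\beta\ }\mathsf{main}\quad\text{for each rule }\alpha\to\beta,\\
\mathsf{main}\xrightarrow{\ \deq{q_{\mathrm{acc}}}\ }\mathsf{erase},\qquad
\mathsf{erase}\xrightarrow{\ \deq a\ }\mathsf{erase}\quad\text{for each }a\in\Gamma.
\end{gather*}
An arrow with several letters stands for a path through fresh vertices that handles them one at a time.
We denote the loop at $\mathsf{load}$ by $\iota$.

An accepting run has as many reads as writes, so its length is even.
Let $r(n,m)$ be the number of accepting runs of $A$ that have length $2m$ and use $\iota$ exactly $n$ times.

\begin{lemma}\label{lem:queue}
For every $n$, we have $\sum_{m\ge1}r(n,m)=f(n)$.
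Moreover, there is a polynomial $\ell$ such that $r(n,m)=0$ for $m>\ell(n)$.
\end{lemma}

\begin{proof}
An accepting run that uses $\iota$ exactly $n$ times first reaches $\mathsf{main}$ with the initial configuration $q_01^n\blank\#$ in the queue.
Suppose, inductively, that it is at $\mathsf{main}$ and the queue holds a configuration $uqav\#$ reachable by $M$.

If $q\ne q_{\mathrm{acc}}$, the run must consume this word by cutting it into left sides of rules.
The piece containing $q$ is $qa$ or $cqa$, and all other pieces are single letters.
Hence there is exactly one way to proceed for each applicable instruction of $M$, and it leaves the next configuration in the queue, padded by one blank.
The queue is never empty in the meantime, because the new state is written before the old $\#$ is read.
If $q=q_{\mathrm{acc}}$, there is exactly one accepting continuation: copy $u$, read $q_{\mathrm{acc}}$, and erase the rest.

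Thus these runs are in bijection with the accepting paths of $M$ on $1^n$.
A path with $t$ steps gives a run with at most $(t+2)(n+t+3)$ writes, and $t$ is polynomially bounded in $n$.
\end{proof}

\subsection{Describing a Run by Two Linear Orders}

We regard the set $E$ of transitions of $A$ as the edge set of two rooted multigraphs.
The graph $G_1$ is $A$ itself.
The graph $G_2$ describes a buffer that holds at most one letter.
Its vertices are the letters of $\Gamma$ and a root $\varepsilon$.
Every write of $a$ leads from $\varepsilon$ to $a$, and every read of $a$ leads from $a$ to $\varepsilon$.

Consider two linear orders $\le_1,\le_2$ on $[2m]$ and a labeling $\lambda\colon[2m]\to E$.
We call an element a write or a read according to its label, and we consider the following conditions, for $i=1,2$:
\begin{itemize}
\item[(O)] If $x<_1y$ and $y<_2x$, then $x$ is a write and $y$ is a read.
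\item[(W$_i$)] The labels, listed along $\le_i$, form a walk from the root of $G_i$.
\end{itemize}

\begin{example}
Let the operations along $\le_1$ be $\enq a\ \enq b\ \deq a\ \enq c\ \deq b\ \deq c$, and let $\le_2$ list them as $\enq a\ \deq a\ \enq b\ \deq b\ \enq c\ \deq c$.
The second list is a walk in $G_2$.
The orders disagree only on the pairs $(\enq b,\deq a)$ and $(\enq c,\deq b)$, so (O) holds.
\end{example}

\begin{lemma}\label{lem:orders}
Fix $\le_1$ and $\lambda$.
If the labels along $\le_1$ form an accepting run, then exactly one order $\le_2$ makes \textup{(O)}, \textup{(W$_1$)} and \textup{(W$_2$)} true.
Otherwise, no order does.
\end{lemma}

\begin{proof}
Let $u_1,u_2,\dots$ be the writes and $v_1,v_2,\dots$ the reads, both listed along $\le_1$.
In a queue, the $j$-th read removes the letter of the $j$-th write.
So the labels form an accepting run if and only if (W$_1$) holds and
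\begin{itemize}
\item[(Q)] there are $m$ writes and $m$ reads, and for each $j$, the elements $u_j$ and $v_j$ carry the same letter and satisfy $u_j<_1v_j$.
\end{itemize}

Suppose that $\le_2$ satisfies (O) and (W$_2$).
By (O), the orders agree on the writes and agree on the reads.
By (W$_2$), writes and reads alternate along $\le_2$, starting with a write.
Hence $\le_2$ must be
\begin{equation}\label{eq:second}
u_1<_2v_1<_2u_2<_2v_2<_2\dots<_2u_m<_2v_m.
\end{equation}
Now (W$_2$) says that $u_j$ and $v_j$ carry the same letter, and (O) excludes $v_j<_1u_j$.
This proves (Q).

Conversely, assume (Q) and define $\le_2$ by \eqref{eq:second}.
Then (W$_2$) holds, and the orders agree on the writes and on the reads.
Moreover, $u_j<_2v_k$ implies $j\le k$, and so $u_j<_1v_j\le_1v_k$.
The only remaining way for the orders to disagree is the one that (O) allows.
\end{proof}

\subsection{Checking the Walks by Signs}

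Condition (O) is already a two-variable formula.
To handle (W$_i$), we name the vertices of $G_i$ by distinct vectors of $\F_2^d$, for a suitable constant $d$, giving the root the name $\bm0$.
Let $\src_i(x)$ and $\dst_i(x)$ be the names of the source and the destination of the edge $\lambda(x)$ in $G_i$.
Define
\[
\bm\delta_i(x)=\sum_{y\le_ix}\src_i(y)+\sum_{y<_ix}\dst_i(y)\ \in\F_2^d.
\]
If $x_1,\dots,x_{2m}$ lists the domain along $\le_i$, then
\[
\bm\delta_i(x_1)=\src_i(x_1)
\qquad\text{and}\qquad
\bm\delta_i(x_{k+1})-\bm\delta_i(x_k)=\src_i(x_{k+1})+\dst_i(x_k).
\]
The right-hand sides all vanish exactly when the first edge leaves the root and each later edge starts where the previous one ends.
Therefore,
\begin{equation}\label{eq:linear}
\text{(W$_i$) holds}\quad\Longleftrightarrow\quad\bm\delta_i(x)=\bm0\ \text{ for every }x.
\end{equation}
We will test these equations with the identity
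\begin{equation}\label{eq:signs}
\sum_{\bm z\in\F_2^d}(-1)^{\bm z\cdot\bm\delta}
=\prod_{j=1}^d\bigl(1+(-1)^{\delta_j}\bigr)
=\begin{cases}2^d&\text{if }\bm\delta=\bm0,\\0&\text{otherwise.}\end{cases}
\end{equation}

Besides the two orders, our sentence has unary predicates $T_e$ for $e\in E$, unary predicates $Z_{ij}$ for $i\in[2]$ and $j\in[d]$, and binary predicates $\mathit{Neg}$ and $P$.
The atom $T_e(x)$ means $\lambda(x)=e$, so any property of the label of $x$ is a disjunction of such atoms.
In this way, let $\mathit{Write}(x)$ say that $x$ is a write, and let $\mathit{Src}_{ij}(x)$ and $\mathit{Dst}_{ij}(x)$ say that the $j$-th coordinate of $\src_i(x)$ and of $\dst_i(x)$, respectively, is $1$.
Let $\Psi$ be the conjunction of
\begin{align}
&\forall x:\ \bigvee_{e\in E}\Bigl(T_e(x)\land\bigwedge_{e'\ne e}\neg T_{e'}(x)\Bigr),\label{eq:label}\\
&\forall x\forall y:\ (x<_1y\land y<_2x)\to\bigl(\mathit{Write}(x)\land\neg\mathit{Write}(y)\bigr),\label{eq:order}\\
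&\forall x\forall y:\ \mathit{Neg}(x,y)\leftrightarrow\bigoplus_{i,j}\Bigl(Z_{ij}(x)\land\bigl[(y\le_ix\land\mathit{Src}_{ij}(y))\oplus(y<_ix\land\mathit{Dst}_{ij}(y))\bigr]\Bigr),\label{eq:neg}\\
&\forall x\forall y:\ P(x,y)\to\bigl(T_\iota(x)\land T_\iota(y)\bigr).\label{eq:pad}
\end{align}
Set $w(\mathit{Neg})=-1$, and let all other values of $w$ and $\negw$ be $1$.
The last conjunct serves to keep the counts for different inputs $n$ apart.

\begin{lemma}\label{lem:count}
For every $m\ge1$,
\begin{equation}\label{eq:count}
\wfomc\bigl(\Psi\land\lo(\le_1)\land\lo(\le_2),\,2m,\,w,\,\negw\bigr)
=(2m)!\cdot2^{4dm}\cdot\sum_{n=0}^{m}r(n,m)\,2^{n^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:label} and \eqref{eq:order}, the orders and the predicates $T_e$ range over the triples $(\le_1,\le_2,\lambda)$ that satisfy (O).
Fix such a triple, and let $n$ be the number of elements labeled $\iota$.
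By \eqref{eq:pad}, there are $2^{n^2}$ choices of $P$.
The predicates $Z_{ij}$ amount to an arbitrary choice of vectors $\bm z_1(x),\bm z_2(x)\in\F_2^d$ for each $x$, and \eqref{eq:neg} then determines $\mathit{Neg}$.

Summing \eqref{eq:neg} over $x$ and $y$ shows that the number of true atoms of $\mathit{Neg}$ has parity $\sum_{x,i}\bm z_i(x)\cdot\bm\delta_i(x)$.
The models extending our triple thus have total weight
\[
2^{n^2}\prod_{x\in[2m]}\ \prod_{i=1}^2\ \sum_{\bm z\in\F_2^d}(-1)^{\bm z\cdot\bm\delta_i(x)}.
\]
By \eqref{eq:linear} and \eqref{eq:signs}, this is $2^{n^2}2^{4dm}$ if (W$_1$) and (W$_2$) hold, and $0$ otherwise.
By Lemma~\ref{lem:orders}, the surviving triples correspond bijectively to the pairs consisting of one of the $(2m)!$ orders $\le_1$ and an accepting run of length $2m$.
\end{proof}

The hardness result now follows by reading off binary digits.

\begin{theorem}\label{thm:main}
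WFOMC is \pone-hard for a fixed \fotwo{} sentence with two linear order axioms.
This holds for a universal sentence and fixed weights, one of which is $-1$ and all others $1$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:machine} and~\ref{lem:queue}, we have $r(n,m)\le f(n)<2^{2n+1}$ for all $n$ and $m$.
Hence the $n$-th term of the sum in \eqref{eq:count} occupies only the binary positions $n^2,\dots,(n+1)^2-1$, and different terms do not overlap.

Given $1^n$, do the following for $m=1,\dots,\ell(n)$: query the oracle at domain size $2m$, divide the answer by $(2m)!\,2^{4dm}$, and read $r(n,m)$ from those positions.
Each answer has $O(m^2)$ bits, so this takes polynomial time.
By Lemma~\ref{lem:queue}, the numbers obtained add up to $f(n)$, and $f$ is \pone-hard.
\end{proof}

We also recover the consequence drawn by \citet{toth26} for the \emph{acyclicity axiom}, which forbids directed cycles, including loops, in a binary relation.

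\begin{corollary}\label{cor:acyclic}
If the queries may choose the weights, WFOMC is \pone-hard for a fixed \fotwo{} sentence with two acyclicity axioms.
\end{corollary}

\begin{proof}
In $\Psi$, interpret $x\le_iy$ as $\neg R_i(y,x)$ for an acyclic relation $R_i$ with $w(R_i)=s$ and $\negw(R_i)=1$.
An acyclic relation on $N=2m$ elements has at most $\binom N2$ edges, with equality exactly for strict linear orders.
The new count is thus a polynomial in $s$ of degree at most $N(N-1)$, whose coefficient of $s^{N(N-1)}$ is \eqref{eq:count}.
Interpolation recovers this coefficient.
\end{proof}

\section{Domain-Liftability with One Linear Order and a Second Successor}\label{sec:positive}

We turn to the tractable side.
For a constant $k\ge0$, the axiom $\lo(\le,\mathit{Succ}_1,\dots,\mathit{Succ}_k)$ says that $\le$ is a linear order and that $\mathit{Succ}_j(x,y)$ holds exactly when $y$ is $j$ places after $x$.
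The axiom $\mathcal S(S)$ says that $S$ is the successor relation of some linear order, that is, a directed path through the whole domain.

The next statement contains Theorems~1, 2 and~4 of \citet{toth26}, since an otherwise unused $S$ with unit weights only multiplies the count by $n!$.
The proof is their dynamic program over path segments, with one coloring in place of the separate recurrences.

We use the following normal form \citep{graedel97,broeck14}.
For each weighted \fotwo{} sentence $\Phi$, there is a sentence $\forall x\forall y:\psi(x,y)$ with $\psi$ quantifier-free and with additional weighted predicates of arity at most one.
For each structure over the original vocabulary, the weights of its expansions that satisfy the new sentence sum to its own weight if it satisfies $\Phi$, and to $0$ otherwise.
In particular, the transformation respects axioms.

\begin{theorem}[\citealp{toth26}]
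For each fixed $k$, the fragment \fotwo{} with the axioms $\lo(\le,\mathit{Succ}_1,\dots,\mathit{Succ}_k)$ and $\mathcal S(S)$ is domain-liftable.
\end{theorem}

\begin{proof}
Pass to the normal form, and treat each truth assignment to the nullary predicates separately.
By symmetry, we may take $\le$ to be the natural order of $[n]$ and multiply the result by $n!$.

Call a model of $\forall x\forall y:\psi(x,y)$ on $[m]$ a \emph{prefix} if $\le$ and the $\mathit{Succ}_j$ have their natural meaning and $S$ forms disjoint directed paths covering $[m]$, possibly single vertices.
Deleting the largest element of a prefix leaves a prefix.
We need the total weight of the prefixes on $[n]$ with exactly one path.

The \emph{cell} of an element $x$ gives the truth values of the atoms that mention only $x$.
Its \emph{color} is its cell together with $\min(m-x,k)$.
The \emph{summary} of a prefix records the number of elements of each color, and the number of paths with each pair of first and last colors.
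There are constantly many colors, and hence polynomially many summaries.

To extend a prefix, we first make one of $O(n^2)$ choices: an admissible cell for $m+1$, at most one path whose last element points to $m+1$, and at most one other path to whose first element $m+1$ points.
This choice determines the new summary.
The remaining atoms on the pairs $\{x,m+1\}$ are then set independently for each $x\le m$, subject to $\psi(x,m+1)\land\psi(m+1,x)$.
The total weight of the settings for one pair depends only on the color of $x$, the cell of $m+1$, and the $S$-edge between them, if any.

Thus the list of choices, the weight factor of each choice, and the resulting summary can all be computed in polynomial time from the old summary alone.
Starting from the empty prefix, we can therefore maintain the total weight of the prefixes with each summary for $m=1,\dots,n$.
Each stored value is a sum of $2^{O(n^2)}$ products of $O(n^2)$ fixed rational weights, so it has polynomially many bits.
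\end{proof}

\section{Conclusion}

We have derived the hardness of WFOMC with two linear orders from the single identity \eqref{eq:count}.
One implication between the orders expresses the first-in, first-out discipline, and one negative weight does the work of both successor relations.

The negative weight is essential to our argument.
We do not know whether unweighted model counting for \fotwo{} with two linear orders, without counting quantifiers or cardinality constraints, is also \pone-hard.

\end{document}
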